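\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jst}{J_{\mathrm{std}}}
\newcommand{\es}{\overset{L}{\hookrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On Liouville embeddings between hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

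\begin{abstract}
Ganatra and Siegel determined, in a range of degrees, when the complement of
one normal crossing divisor in $\CP^n$ admits a Liouville embedding into the
complement of another. We give a short proof of their theorem which uses
neither symplectic field theory nor Reeb dynamics. It starts from
pseudoholomorphic lines in $\CP^n$. A length--area estimate and Montel's
theorem turn these into a single algebraic curve, whose degree we bound by
counting the zeros of a Jacobian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

A \emph{Liouville domain} $(X,\la)$ is a compact exact symplectic manifold
whose Liouville vector field points outward along the boundary. A
\emph{Liouville embedding} $X \es X'$ is a codimension zero embedding $\iota$
with $\iota^*\la' = c\la + dg$ for a constant $c>0$ and a function $g$. Large
compact pieces of smooth affine varieties are basic examples of Liouville
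domains, and one would like to know how much algebraic geometry the embeddings
between them remember.

Complements in projective space are a natural test case. Given
$\vec d = (d_1,\dots,d_k) \in \Z_{\geq 1}^k$, choose smooth irreducible
hypersurfaces $D_1,\dots,D_k \subset \CP^n$ of these degrees whose union $D$
has normal crossings. Let $X^{2n}_{\vec d}$ be the Liouville domain associated
to $U := \CP^n \setminus D$ (see \S\ref{subsec:compl}), and put
$N := d_1 + \dots + d_k$. Throughout, primed symbols refer to a second tuple
$\vec{d'} \in \Z_{\geq 1}^{k'}$.

\begin{problem}\label{prob}
Decide from the degrees whether $X^{2n}_{\vec d} \es X^{2n}_{\vec{d'}}$.
\end{problem}

Ganatra and Siegel \cite{GS} posed this problem and solved it when $N'$ is not
too large compared with $N$. Their proof takes place in symplectic field
theory. It requires a model for the Reeb flow near $D$ and its Conley--Zehnder
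indices, index estimates for multiple covers, transversality and gluing for
punctured curves, and two neck stretching arguments.

A second line of work goes back to McLean \cite{Mc}. He showed that
uniruledness of Liouville domains passes to subdomains, and that it produces
algebraic curves when the subdomain comes from an affine variety. The latter
step uses degeneration to the normal cone and Fish's target-local compactness
theorem \cite{Fi}. Moreno and Zhou \cite[Thm.~G]{MZ} applied McLean's invariant
to Problem~\ref{prob} in the case where all degrees equal one, and they
remarked that it has a variant with tangency constraints. Our argument is
closest to this second approach, but extracts the algebraic curve by
elementary complex analysis.

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of \cite{GS}. The
order $\preceq$ is recalled in \S\ref{subsubsec:constr}.

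\begin{thm}[{\cite[Thm.~1.5]{GS}}]\label{thm:main}
Let $n \geq 1$, and suppose that $N,N' \geq n+1$ and $N' < 2N-n-1$. Then
$X^{2n}_{\vec d} \es X^{2n}_{\vec{d'}}$ if and only if
$\vec d \preceq \vec{d'}$.
\end{thm}

\begin{remark}[on the case $n=1$]
We have required the hypersurfaces to be irreducible. This is automatic for
$n \geq 2$. For $n=1$ it means that all degrees equal one, and no domains are
lost, because the complement is a sphere with $N$ holes however its holes are
grouped. The requirement is not written in the statement in \cite{GS}, but it
is needed there too. Without it, $\vec d = (3)$ and $\vec{d'} = (1,1,1)$ would
satisfy the hypotheses for $n=1$ and give the same domain, although
$\vec d \not\preceq \vec{d'}$.
\end{remark}

\subsubsection{Obstructions}

The ``only if'' direction comes from the following statement, in which
$\gamma_a$ denotes a small positively oriented circle around $a \in \CP^1$.

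\begin{thm}\label{thm:curve}
Suppose that $X^{2n}_{\vec d} \es X^{2n}_{\vec{d'}}$. Then there are a
holomorphic map $f: \CP^1 \to \CP^n$ of degree $q \geq 1$ with image not
contained in $D$, nonzero vectors $\vec y_a \in \Z_{\geq 0}^{k'}$ indexed by
$a \in f^{-1}(D)$, and a homomorphism
$\Phi: H_1(U) \to \Z^{k'}/\Z\vec{d'}$, such that:
\begin{enumerate}
\item $\# f^{-1}(D) \geq q(N-n-1) + n+1$;
\item $\sum_a \vec y_a = \vec{d'}$;
\item $\Phi[f(\gamma_a)] = \vec y_a \bmod \vec{d'}$ for every
$a \in f^{-1}(D)$.
\end{enumerate}
\end{thm}

By (2) we have $\# f^{-1}(D) \leq N'$, so in the range of
Theorem~\ref{thm:main} the curve $f$ will have to be a line transverse to $D$.
In general, recording the local intersection numbers of $f$ with the $D_i$ and
identifying $H_1(U)$ with $\Z^k/\Z\vec d$ also recovers the combinatorial
obstruction \cite[Thm.~1.11]{GS}.

To find $f$, we make the almost complex structure on the target standard on
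larger and larger parts of $U$, and take a limit of pseudoholomorphic lines
satisfying a tangency constraint. The main point is that one normalization of
their parametrizations already makes these lines a normal family, away from
finitely many points, and that first homology prevents the limit from being
constant. Hence no nodal curves or buildings appear.

\begin{remark}[on the origin of the ideas]
The plan of combining lines of contact order $n$, a count of ends, and first
homology is that of \cite{GS}, as are the degenerations and the closing
arithmetic in \S\ref{sec:constr}. The divisibility argument with which we
exclude a constant limit resembles the one used in \cite[\S5.1]{GS} to exclude
multiple covers. Working with the integrable structure on $U$ is McLean's idea.
Sources for the individual lemmas are given where they occur. What we add is
the normal family argument of \S\ref{subsec:estimate} and
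\S\ref{subsec:completing}, together with the use of Lemma~\ref{lem:lower} in
place of index theory.
\end{remark}

\subsubsection{Constructions}\label{subsubsec:constr}

\begin{definition}[\cite{GS}]
We write $\vec d \preceq \vec{d'}$ if $\vec d$ can be turned into $\vec{d'}$,
up to reordering, by finitely many moves of two kinds: replacing two entries
by their sum, and appending a copy of an entry.
\end{definition}

The ``if'' direction holds with no assumption on the degrees
(cf.\ \cite[Thm.~1.15]{GS}).

\begin{thm}\label{thm:embed}
If $\vec d \preceq \vec{d'}$, then $X^{2n}_{\vec d} \es X^{2n}_{\vec{d'}}$.
\end{thm}

Section~\ref{sec:stage} contains background on divisor complements and on
lines. We prove Theorem~\ref{thm:curve} in \S\ref{sec:comp}, and
Theorems~\ref{thm:embed} and~\ref{thm:main} in \S\ref{sec:constr}. We end with
two questions in \S\ref{sec:ext}.

\section{Setting the stage}\label{sec:stage}

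\subsection{Liouville structure on a divisor complement}\label{subsec:compl}

Let $\Jst$ be the standard complex structure on $\CP^n$, and let $\omega$ be
the Fubini--Study form for which lines have area $2\pi$. We write
$d^\C\phi = d\phi \circ \Jst$. Let $F_i$ be a homogeneous polynomial of degree
$d_i$ defining $D_i$, and put $F := F_1 \cdots F_k$. For weights
$\vec r \in \R_{>0}^k$, define on the affine variety $U$
\[
\phi_{\vec r}([Z]) := \sum_{i=1}^k r_i \log \frac{|Z|^{d_i}}{|F_i(Z)|},
\qquad \la_{\vec r} := -d^\C \phi_{\vec r}.
\]
The function $\phi_{\vec r}$ is proper and bounded below. We have
$d\la_{\vec r} = (\vec r \cdot \vec d)\,\omega$, and the Liouville vector field
is the gradient of $\phi_{\vec r}$ for this K\"ahler form. We omit the
subscript when $\vec r = (1,\dots,1)$, so that $d\la = N\omega$.

By definition, $X = X^{2n}_{\vec d}$ is $(\{\phi \leq R\},\la)$ for large $R$.
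Two standard facts make Problem~\ref{prob} well posed. First, up to Liouville
deformation $X$ does not depend on the hypersurfaces, which vary in a connected
family (cf.\ \cite[\S4]{Se}). Second, deformation equivalent domains have exact
symplectomorphic completions \cite[Prop.~11.8]{CE}, so each Liouville embeds
into the other.

Part (a) of the next lemma is in \cite[\S4]{Se}, and part (b) is in
\cite[\S3]{Mc}.

\begin{lemma}\label{lem:domain}\leavevmode
\begin{enumerate}
\item[(a)] For large $R$, $(\{\phi_{\vec r} \leq R\},\la_{\vec r})$ is a
Liouville domain whose deformation class is independent of $\vec r$ and $R$.
\item[(b)] There is an embedding $\kappa: U \to X$ with
$\kappa^*\la = e^{-T}\la$ for some $T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $D$ by finitely many small charts in which $D = \{x_1\cdots x_s = 0\}$.
In such a chart, $\phi_{\vec r}$ differs from
$-\sum_{j \leq s} r_{i_j}\log|x_j|$ by a smooth function. Hence
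\[
|d\phi_{\vec r}| \geq \eps \max_{j \leq s} |x_j|^{-1}
\]
near $D$, uniformly for $\vec r$ in a compact set. So all large values are
regular values of all these $\phi_{\vec r}$, which gives (a).

After decreasing $\eps$, the same inequality gives
$|d\phi|^2 \geq \eps e^{2\phi/n}$ on $\{\phi \geq R\}$. Along a downward
gradient trajectory, the positive function $e^{-2\phi/n}$ therefore increases
at rate at least $2\eps/n$ until the trajectory enters $X$. Thus every
trajectory enters $X$ before some fixed time $T$. Take $\kappa$ to be the time
$-T$ Liouville flow.
\end{proof}

\subsection{Local tangency constraints}

Fix a point $o \in \CP^n$. For an $\omega$-compatible almost complex structure
$J$, let $\calM(J)$ be the space of degree one $J$-holomorphic maps
$u: \CP^1 \to \CP^n$ with $u(\infty) = o$, modulo the reparametrizations
$z \mapsto \alpha z + \beta$. The class of a line has the least positive area,
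so these maps are simple and cannot bubble. The basic compactness and
transversality theorems (\cite{Gr}, \cite[Ch.~3--5]{MS}) therefore give the
following.
\begin{enumerate}
\item[(i)] If $J_j \to J$ smoothly and $u_j \in \calM(J_j)$, then a subsequence
of the $u_j$ converges smoothly, after reparametrization, to an element of
$\calM(J)$.
\item[(ii)] For a dense set of $J$, the space $\calM(J)$ is a closed oriented
manifold of dimension $2n-2$, and the moduli spaces along a generic path from
$J$ to $\Jst$ form a compact oriented cobordism to
$\calM(\Jst) = \mathbb{P}(T_o\CP^n) \cong \CP^{n-1}$.
\end{enumerate}

The next lemma is essentially due to Cieliebak and Mohnke
\cite[Prop.~3.4]{CM}; see also \cite{McS}. Since we need existence and not a
count, it follows from (i) and (ii) by the usual Euler class computation for
jets (cf.\ \cite{LP,To}).

\begin{lemma}\label{lem:lines}
Let $J$ be any $\omega$-compatible almost complex structure, and let $h$ be a
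$J$-holomorphic function near $o$ with $h(o) = 0$. Then there is
$u \in \calM(J)$ such that $h \circ u$ vanishes to order at least $n$ at
$\infty$.
\end{lemma}

\begin{proof}
Put $\tau = 1/z$. First let $\tilde J$ be as in (ii), and regard $h$ as a
smooth function. Let $\calL \to \calM(\tilde J)$ be the bundle of cotangent
lines to the domain at $\infty$. It extends over the cobordism and equals
$\mathcal{O}(1)$ on $\calM(\Jst)$, so $\int c_1(\calL)^{n-1} = 1$.

Take the Taylor series of $h \circ u$ at $\infty$ modulo $\bar\tau$ and
$\tau^n$. This commutes with holomorphic reparametrization, so it defines a
continuous section of a complex vector bundle over $\calM(\tilde J)$ with fiber
$\tau\C[\tau]/(\tau^n)$. Order of vanishing filters this bundle with quotients
$\calL,\calL^{2},\dots,\calL^{n-1}$. Its Euler number is thus $(n-1)! \neq 0$,
and the section has a zero.

Now let $\tilde J \to J$ and apply (i). We obtain $u \in \calM(J)$ with
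$\partial_\tau^j(h \circ u)(\infty) = 0$ for all $j<n$. Since $h \circ u$ is
holomorphic near $\infty$, this proves the lemma.
\end{proof}

\section{Computations for hypersurface complements}\label{sec:comp}

\subsection{Lower bound}

Fix a smooth hypersurface $H \subset \CP^n$ of degree $n+1$ which is not
contained in $D$. The following lemma is purely algebro-geometric. Its proof is
that of the logarithmic ramification formula (see \cite[Ch.~11]{Ii}), with an
extra term coming from the tangency.

\begin{lemma}\label{lem:lower}
There is a point $p \in H \setminus D$ with the following property. If
$f: \CP^1 \to \CP^n$ is holomorphic of degree $q \geq 1$ and $f(\infty) = p$,
then the contact order $m$ of $f$ with $H$ at $\infty$ is finite, and
\[
\# f^{-1}(D) \geq q(N-n-1) + m + 1.
\]
\end{lemma}

\begin{proof}
The maps of degree $q$ form a quasi-projective variety. Those with
$f(\infty) \in H \setminus D$ and with prescribed values of
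$l := \# f^{-1}(D)$ and $m \leq \infty$ form a constructible subset, which is a
finite union of smooth subvarieties $W$. There are countably many $W$ in all.
By Sard's theorem, we can choose $p \in H \setminus D$ to be a regular value of
every evaluation map $W \to H$, $f \mapsto f(\infty)$.

Given $f$ as in the statement, take a local section through $f$ of the relevant
evaluation map. It gives a neighborhood $B$ of $p$ in $H$ and a holomorphic map
\[
\calF: B \times \CP^1 \to \CP^n, \qquad \calF(p,\cdot) = f, \qquad
\calF(b,\infty) = b,
\]
such that all the curves $\calF(b,\cdot)$ have the same $q$, $l$ and $m$.
Choose coordinates $x_1,\dots,x_n$ near $p$ with $H = \{x_n = 0\}$, and use
$b_j := x_j|_B$, $j<n$, as coordinates on $B$.

Suppose that $m = \infty$. Then $\calF$ maps into $H$, and in particular
$n \geq 2$. The sections $\partial\calF/\partial b_j$ of $f^*TH$ form a frame
near $\infty$. By adjunction, $H$ carries a nowhere zero holomorphic
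$(n-1)$-form. Inserting $df$ and any $n-2$ of these sections into it gives a
holomorphic one-form on $\CP^1$, which must vanish. Hence $df = 0$ near
$\infty$, a contradiction. So $m$ is finite.

Now let $\sigma$ be the Jacobian determinant of $\calF$ along
$\{p\} \times \CP^1$. It is a holomorphic section of
$K_{\CP^1} \otimes f^*K_{\CP^n}^{-1}$, a line bundle of degree $(n+1)q-2$. We
count its zeros.

Near $\infty$, with $\tau = 1/z$, we have $x_j \circ \calF = b_j + O(\tau)$ for
$j<n$, while $x_n \circ \calF$ is $\tau^m$ times a unit. Divide the last row of
the Jacobian matrix by $\tau^{m-1}$ and set $\tau = 0$. The result is
triangular and invertible. Hence $\sigma$ vanishes to order exactly $m-1$ at
$\infty$, and in particular $\sigma \not\equiv 0$.

Next let $a$ be a zero of $F \circ f$, of multiplicity $\mu_a$. As $l$ is
constant in the family, this zero cannot split, so it moves holomorphically to
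a single zero $a(b)$. Use the coordinates $b$ and $\tau = z - a(b)$ on the
source, and new coordinates near $f(a)$ in which $D = \{x_1 \cdots x_s = 0\}$.
For $j \leq s$, the function $x_j \circ \calF$ is then $\tau^{\mu_{a,j}}$ times
a unit, where $\sum_j \mu_{a,j} = \mu_a$. So the $j$th row of the Jacobian
matrix is divisible by $\tau^{\mu_{a,j}}$, except that one power is lost in the
$\tau$-column. Hence $\sigma$ vanishes to order at least $\mu_a - 1$ at $a$.

Since $\sum_a \mu_a = qN$, we conclude that
$(n+1)q - 2 \geq (m-1) + (qN - l)$, as required.
\end{proof}

\subsection{A length--area estimate}\label{subsec:estimate}

Suppose now that $X \es X'$. Precomposing with the map $\kappa$ of
Lemma~\ref{lem:domain}(b), we get an open embedding
\[
\psi: U \to U' \subset \CP^n, \qquad \psi^*\la' = c\la + dg, \qquad c>0.
\]
Let $p$ be as in Lemma~\ref{lem:lower}, and let $h$ be a local equation for $H$
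at $p$. Put $t_0 := \phi(p)+1$ and $A := 2\pi N'/c$.

For each integer $\nu > t_0$, choose an $\omega$-compatible almost complex
structure $J_\nu$ on $\CP^n$ which equals $\psi_*\Jst$ near the compact set
$\psi(\{\phi \leq \nu\})$ and equals $\Jst$ near $D'$. This is possible because
$\psi^*\omega$ is a positive multiple of $\omega$. By Lemma~\ref{lem:lines}
there is a degree one $J_\nu$-holomorphic sphere $u_\nu$ with
$u_\nu(\infty) = \psi(p)$ such that $h \circ \psi^{-1} \circ u_\nu$ vanishes to
order at least $n$ at $\infty$.

The map $u_\nu$ is holomorphic in the usual sense near
$P_\nu := u_\nu^{-1}(D')$, and its image is not contained in $D'$. Therefore
$P_\nu$ is finite, and $u_\nu^*D_j'$ is an effective divisor of degree $d_j'$.

On the open set $u_\nu^{-1}(\psi(U))$ define
\[
v_\nu := \psi^{-1} \circ u_\nu, \qquad w_\nu := \phi \circ v_\nu,
\]
and put $w_\nu := +\infty$ elsewhere, in particular on $P_\nu$. Since $\phi$ is
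proper, $w_\nu: \CP^1 \to (-\infty,+\infty]$ is continuous. The map $v_\nu$ is
holomorphic near $\{w_\nu \leq \nu\}$, and since $u_\nu^*\omega \geq 0$ we have
\begin{equation}\label{eq:area}
\int_{\{w_\nu \leq \nu\}} v_\nu^*d\la
\;\leq\; \frac{N'}{c}\int_{\CP^1} u_\nu^*\omega \;=\; A.
\end{equation}

The set $Y_\nu := \{w_\nu \geq t_0\}$ is a compact neighborhood of the nonempty
set $P_\nu$, and it does not contain $\infty$. We use the freedom
$z \mapsto \alpha z+\beta$ to arrange that
\begin{equation}\label{eq:norm}
0 \in Y_\nu \qquad\text{and}\qquad \diam Y_\nu = 1.
\end{equation}
Here and below, distances and gradients on $\C$ are Euclidean.

\begin{lemma}\label{lem:estimate}
If $z \in \C$ and $\dist(z,P_\nu) \geq \delta > 0$, then
$\min(w_\nu(z),\nu) \leq t_0 + \pi A/\delta^2$.
\end{lemma}

\noindent The proof combines the integrated maximum principle of Abouzaid and
Seidel \cite[Lem.~7.2]{AS}, which here reduces to Stokes' theorem, with the
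classical length--area method \cite[Ch.~4]{Ah}.

\begin{proof}
Put $t_1 := \min(w_\nu(z),\nu)$. We may assume that $t_1 > t_0$. Let
$t \in (t_0,t_1)$ be a regular value of $w_\nu$, and put
$\Gamma_t := \{w_\nu = t\}$. Near $\Gamma_t$ we have
$v_\nu^*\la = -d^\C w_\nu$, and the integral of this form over the boundary of
a region is the outward flux of $\nabla w_\nu$. Stokes' theorem on
$\{w_\nu \leq t\}$ and \eqref{eq:area} thus give
\[
\int_{\Gamma_t} |\nabla w_\nu|\,ds \leq A.
\]

Let $\Omega \subset Y_\nu$ be the component of $\{w_\nu \geq t\}$ containing
$z$. It must meet $P_\nu$. Otherwise $u_\nu^*\la'$ would be defined on all of
$\Omega$, and we would have
\[
0 \leq \int_\Omega u_\nu^*d\la' = c\int_{\partial\Omega} v_\nu^*\la
= -c\int_{\partial\Omega} |\nabla w_\nu|\,ds < 0.
\]
So $\Omega$ has diameter at least $\delta$. Its outer boundary curve, which is
part of $\Gamma_t$, therefore has length at least $\delta$. By the
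Cauchy--Schwarz inequality,
\[
\delta^2 \leq \int_{\Gamma_t} |\nabla w_\nu|\,ds
\int_{\Gamma_t} \frac{ds}{|\nabla w_\nu|}
\leq A \int_{\Gamma_t} \frac{ds}{|\nabla w_\nu|}.
\]
This holds for almost every $t \in (t_0,t_1)$. Integrating in $t$, and using
the coarea formula and \eqref{eq:norm}, we get
$\delta^2(t_1-t_0) \leq A \cdot \operatorname{area}(Y_\nu) \leq \pi A$.
\end{proof}

\subsection{Completing the obstructions proof}\label{subsec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
\emph{Step 1: the limit.}
The divisors $u_\nu^*D_j'$ are supported in the closed unit disk. Pass to a
subsequence along which they converge, say to $\sum_a y_{a,j}\,a$. Put
$\vec y_a := (y_{a,1},\dots,y_{a,k'}) \in \Z_{\geq 0}^{k'}$, and let $P$ be the
finite set of points $a$ with $\vec y_a \neq \vec 0$. Then $P_\nu \to P$ and
\begin{equation}\label{eq:sum}
\sum_{a \in P} \vec y_a = \vec{d'}.
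\end{equation}

Let $K \subset \CP^1 \setminus P$ be compact. By Lemma~\ref{lem:estimate},
there is a constant $C_K$ such that $w_\nu \leq C_K < \nu$ on $K$ for all large
$\nu$. Thus $v_\nu$ is holomorphic near $K$ and maps $K$ into a fixed compact
subset of the affine variety $U$. By Montel's theorem, a subsequence converges
locally uniformly to a holomorphic map $f: \CP^1 \setminus P \to U$.

By \eqref{eq:area}, $f$ has finite area. A finite area holomorphic map from a
punctured disk to $\CP^n$ extends across the puncture (see e.g.\
\cite[Thm.~4.1.2]{MS}), so we obtain $f: \CP^1 \to \CP^n$ with
$f^{-1}(D) \subset P$. Since $\infty \notin P$, we have $f(\infty) = p$, and
$h \circ f$ vanishes there to order at least $n$.

\smallskip\noindent\emph{Step 2: linking numbers.}
Given a $1$-cycle $\gamma$ in $U$, choose a $2$-chain in $\CP^n$ bounded by
$\psi(\gamma)$, and take its intersection numbers with $D_1',\dots,D_{k'}'$.
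Another choice of chain changes this vector by a multiple of $\vec{d'}$. We
thus get a homomorphism $\Phi: H_1(U) \to \Z^{k'}/\Z\vec{d'}$.

Let $a \in P$, and let $\Delta_a$ be the small disk bounded by $\gamma_a$. For
large $\nu$, the loop $f(\gamma_a)$ is homotopic in $U$ to $v_\nu(\gamma_a)$,
for which we may use the chain $u_\nu(\Delta_a)$. Hence
\begin{equation}\label{eq:link}
\Phi[f(\gamma_a)] = \vec y_a \bmod \vec{d'}.
\end{equation}

\smallskip\noindent\emph{Step 3: $f^{-1}(D) = P$.}
Suppose that $f(a) \in U$ for some $a \in P$. Then $f(\gamma_a)$ bounds
$f(\Delta_a)$ in $U$, so by \eqref{eq:link} the vector $\vec y_a$ is a positive
integer multiple of $\vec{d'}$. By \eqref{eq:sum}, this forces $P = \{a\}$. Now
$f$ maps all of $\CP^1$ into the affine variety $U$, so $f \equiv p$.
Consequently $w_\nu \to \phi(p) < t_0$ uniformly outside the disk
$\{|z-a| < 1/3\}$. For large $\nu$ this disk contains $Y_\nu$, contradicting
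\eqref{eq:norm}.

Thus $f^{-1}(D) = P$. As $P$ is nonempty and $f(\infty) \notin D$, the map $f$
is nonconstant. Assertion (1) now follows from Lemma~\ref{lem:lower} with
$m \geq n$, while (2) and (3) are \eqref{eq:sum} and \eqref{eq:link}.
\end{proof}

\section{Constructions}\label{sec:constr}

We first restate the order $\preceq$ in a form suited to both directions of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:order}
We have $\vec d \preceq \vec{d'}$ if and only if
$\vec{d'} = \sum_{i=1}^k d_i \vec z_i$ for some nonzero vectors
$\vec z_i = (z_{i1},\dots,z_{ik'}) \in \Z_{\geq 0}^{k'}$.
\end{lemma}

\begin{proof}
The condition says that each entry of $\vec{d'}$ is a sum of copies of entries
of $\vec d$, with every $d_i$ used at least once overall. It holds when
$\vec{d'} = \vec d$ and is preserved by both moves. Conversely, if it holds, we
first append all the copies needed and then add them up.
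\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
With $\vec z_i$ as in Lemma~\ref{lem:order}, the polynomial
$G_j := \prod_i F_i^{z_{ij}}$ has degree $d_j'$. We have
\[
G := \prod_j G_j = \prod_i F_i^{r_i}, \qquad
\text{where } r_i := \sum_j z_{ij} \geq 1.
\]
By Lemma~\ref{lem:domain}(a), we may represent $X^{2n}_{\vec d}$ by the compact
set $V := \{\phi_{\vec r} \leq R\}$ with the form $\la_{\vec r}$.

By Bertini's theorem, we may take the equations $F_j'$ of the hypersurfaces
$D_j'$ as close to $G_j$ as we like. Since $G$ has no zeros on $V$, we can
arrange that $|F'/G - 1| < 1$ there. Then $V \subset U'$, so
$V \subset X' = \{\phi' \leq R'\}$ for large $R'$. On $V$ we have
$\phi' = \phi_{\vec r} - \log|F'/G|$, and therefore
\[
\la' = \la_{\vec r} - d\arg(F'/G).
\]
The function $\arg(F'/G)$ is single-valued on $V$, so the inclusion
$V \subset X'$ is a Liouville embedding.
\end{proof}

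\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:embed}. For the other, suppose that
$X^{2n}_{\vec d} \es X^{2n}_{\vec{d'}}$ and apply Theorem~\ref{thm:curve}. Each
$\vec y_a$ is nonzero, so (1) and (2) give
\[
q(N-n-1) + n+1 \;\leq\; \# f^{-1}(D) \;\leq\; N' \;<\; 2(N-n-1) + n+1.
\]
Since $N \geq n+1$, it follows that $q = 1$ and $\# f^{-1}(D) \geq N$. A line
meets $D$ in $N$ points counted with multiplicity, so all these intersections
are simple. That is, $f$ meets each $D_i$ transversely in $d_i$ points, all
lying in $D_i \setminus \bigcup_{j \neq i} D_j$.

This last set is connected, because $D_i$ is irreducible. So if $f(a)$ and
$f(a')$ both lie on $D_i$, then the meridians $f(\gamma_a)$ and
$f(\gamma_{a'})$ are homologous in $U$. By (3), we have
$\vec y_a = \vec y_{a'} + s\vec{d'}$ for an integer $s$, and by symmetry we may
assume that $s \geq 0$. But $\vec y_a \leq \vec{d'}$ entrywise and
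$\vec y_{a'} \neq \vec 0$, so $s = 0$.

Let $\vec z_i$ be the common value of $\vec y_a$ on $f^{-1}(D_i)$. Then (2)
reads $\vec{d'} = \sum_i d_i \vec z_i$, and Lemma~\ref{lem:order} gives
$\vec d \preceq \vec{d'}$.
\end{proof}

\section{Possible extensions}\label{sec:ext}

\subsubsection*{Larger target degree}
The inequality $N' < 2N-n-1$ was used only to force $q=1$. Ganatra and Siegel
conjecture that Theorem~\ref{thm:main} holds without it, and we do not settle
this. Theorem~\ref{thm:curve} supplies an algebraic curve for all $N'$. Can the
geometry of that curve be exploited when $q \geq 2$?

\subsubsection*{Other ambient spaces}
The proof of Lemma~\ref{lem:estimate} uses little about projective space beyond
an area bound. What obstructions does the same argument give for other targets
whose compactifications contain suitable rational curves of minimal area?

\end{document}
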